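\documentclass[amsmath,aps,prl,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\pv}{{\rm p.v.}\!}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Entanglement Hamiltonians for fermion zero modes in an arbitrary mass background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the entanglement Hamiltonian of a half line for two chiral fermions in (1+1)d coupled by an arbitrary smooth, asymptotically constant mass profile. The background may bind any number of zero modes and other levels, with any occupations, and the temperature is arbitrary. A scalar Riemann-Hilbert problem in the spectral variable identifies the resolvent of the restricted Green's function with the Marchenko resolvent of explicitly deformed scattering data. For multi-soliton backgrounds the answer involves only finite matrices. The known zero-mode entanglement Hamiltonian of the chiral ring is unitarily equivalent to the one-soliton case. For the Jackiw-Rebbi kink we obtain the entanglement Hamiltonian and the entropy in elementary functions, at every distance between the kink and the cut.
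\end{abstract}
\maketitle

The entanglement Hamiltonian (EH) of a region encodes its entire reduced state, but it can rarely be computed. Most exact results rest on a symmetry of the background. The prototype is the Bisognano-Wichmann theorem \cite{BW}, which identifies the vacuum EH of a half space with the boost generator. A topological defect removes this symmetry. It also binds fermion zero modes, which carry fractional charge and make the ground state degenerate \cite{JR,SSH,GW}. One would like to know how such a defect appears in the EH.

Klich, Vaman and Wong \cite{KVW} gave an exact answer for a massless chiral fermion on a ring threaded by a flux. Building on \cite{CH}, they combined a Riemann-Hilbert problem (RHP) with rank one perturbation theory, and found that the zero mode adds a non-local term to the EH. Their result has been extended to excited states \cite{KVW2}, to finite temperature \cite{BP,FR}, and to a four-parameter family of quasi-free zero-mode states of two chiralities \cite{CFP}. The EH is also known for scale invariant boundaries and defects \cite{MT}. Entropies have been obtained for a zero mode across a conformal defect \cite{CE}, along a massless boundary flow \cite{CS}, and as a form factor series near the boundary of a massive theory \cite{CD}. Recent work on the EH of massive fields concerns a constant mass \cite{AF,BCM}. To our knowledge, no exact EH is available for a zero mode bound to a soliton, even for the kink of Jackiw and Rebbi \cite{JR}.

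In this Letter, we solve the half-line problem for a general mass profile, allowing both bound states and reflection. Our main results are Eq.~\eqref{mainH} for the EH and Eq.~\eqref{mainS} for the entanglement entropy (EE). The ring of \cite{KVW}, with any number of intervals, corresponds to one bound state and no reflection.

The approach rests on two observations. In a variable $\lambda$ that uniformizes the massive dispersion relation, the projector onto a half line becomes a Cauchy projector, which is the Green's function of a massless chiral fermion. The state, in turn, becomes a multiplication operator. The scalar RHP of \cite{CH,KVW} can therefore be used with the roles of the region and the state exchanged. Second, a mass profile enters only through the Marchenko operator of inverse scattering theory \cite{ZS,FT}, and the solution of the RHP turns one Marchenko operator into another. A similar mechanism underlies the determinant identities of \cite{Dyson,GC,BO}.

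For a Gaussian state, the reduced density matrix on a region $V$ is $\rho_V\propto\exp(-\int\Psi^\dagger H_V\Psi)$. Its kernel is $H_V=\ln[G_V/(1-G_V)]$, where $G_V=P_VGP_V$ is the restriction of $G(x,y)=\bra\Psi(x)\Psi^\dagger(y)\ket$ to $V$ \cite{Peschel}. We normalize the resolvent as $\R_h$ and recover $H_V$ from it:
\begin{equation}\label{res}
\R_h=\big[1+(e^{2\pi h}-1)G_V\big]^{-1},\qquad
H_V=-\pi\,\pv\int_{-\infty}^{\infty}\frac{e^{\pi h}\,dh}{\sinh\pi h}\,\R_h .
\end{equation}
The second equation is an elementary integral in the variable $e^{2\pi h}$.

We take $V=(a,\infty)$, and couple a right mover to a left mover through the single particle Hamiltonian
\begin{equation}
D=\begin{pmatrix}-i\partial_x&\Delta(x)\\ \bar\Delta(x)&i\partial_x\end{pmatrix}.
\end{equation}
The complex mass $\Delta$ is smooth. It tends to $m>0$ at $+\infty$ and to $me^{i\alpha}$ at $-\infty$, and the deviations and their derivatives decay faster than any power. For the constant mass $\Delta=m$ we call the Hamiltonian $D_0$. Its plane waves are
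\begin{equation}
e_\lambda(x)=\binom{1}{1/\lambda}e^{ikx},\qquad
E=\frac m2\Big(\lambda+\frac1\lambda\Big),\qquad k=\frac m2\Big(\lambda-\frac1\lambda\Big).
\end{equation}
Positive and negative $\lambda$ label the upper and lower bands. For ${\rm Im}\,\lambda>0$ the waves decay in $V$, and their overlaps in $V$ form a Cauchy kernel,
\begin{equation}\label{cauchy}
\bra e_\lambda|e_{\lambda'}\ket=\frac{2i}{m}\,\frac{e^{i(k'-\bar k)a}}{\lambda'-\bar\lambda}.
\end{equation}

The Jost solution $f_\lambda$ solves $Df=Ef$ and approaches $e_\lambda$ at $+\infty$. The reflection coefficient $r(\lambda)$ is fixed by requiring that $\lambda^{-1}f_{1/\lambda}+rf_\lambda$ be a pure $e^{-ikx}$ wave at $-\infty$. Bound states lie at points $\lambda_j=e^{i\theta_j}$ with $0<\theta_j<\pi$. They have energies $E_j=m\cos\theta_j$, decay rates $\kappa_j=m\sin\theta_j$ and normalized wave functions $\phi_j=\sqrt{c_j}f_{\lambda_j}$. A zero mode has $\theta_j=\pi/2$. These data define the Marchenko operator on $V$,
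\begin{equation}\label{F}
F(x,y)=\frac{m}{4\pi}\int_{-\infty}^{\infty}\frac{d\lambda}{\lambda}\,r(\lambda)\,e_\lambda(x)e_{1/\lambda}(y)^\dagger
+\sum_jc_j\,e_{\lambda_j}(x)e_{\lambda_j}(y)^\dagger .
\end{equation}

We consider Gaussian states in which the $j$th bound state is filled with probability $\nu_j\in[0,1]$ and a continuum mode is empty with probability $g(\lambda)$. The function $g$ is either that of the Dirac sea ($1$ for $\lambda>0$ and $0$ for $\lambda<0$) or the thermal function $(1+e^{-(E-\mu)/T})^{-1}$. When $r=0$ we allow any measurable $0\le g(\lambda)\le1$ other than the constants $0$ and $1$.

The RHP asks for a function $X_h$, analytic and bounded together with its inverse in the upper half plane, such that
\begin{equation}\label{RHP}
|X_h(\lambda)|^2=w_h(\lambda)\equiv1+(e^{2\pi h}-1)g(\lambda),\qquad\lambda\in\mathbb R .
\end{equation}
It is solved by
\begin{equation}\label{X}
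\ln X_h(\lambda)=\frac1{2\pi i}\int_{-\infty}^{\infty}\Big(\frac1{t-\lambda}-\frac{t}{1+t^2}\Big)\ln w_h(t)\,dt .
\end{equation}
Let $F_h$ be the operator \eqref{F} built from the deformed data
\begin{equation}\label{twist}
r_h(\lambda)=r(\lambda)\,\frac{\overline{X_h(\lambda)}}{X_h(\lambda)},\qquad
c_{j,h}=c_j\gamma_j(h),\qquad
\gamma_j(h)=\frac{\nu_j+(1-\nu_j)e^{2\pi h}}{|X_h(\lambda_j)|^2}.
\end{equation}
We show in the supplementary material that, for $\lambda$ and $\lambda'$ in the upper half plane,
\begin{equation}\label{mainR}
\bra f_\lambda|\R_h|f_{\lambda'}\ket=\frac{\bra e_\lambda|(1+F_h)^{-1}|e_{\lambda'}\ket}{\overline{X_h(\lambda)}\,X_h(\lambda')} .
\end{equation}
The Jost solutions span a dense set of wave functions on $V$, so this determines the resolvent. The EH is then the convergent integral
\begin{equation}\label{mainH}
\bra f_\lambda|H_V|f_{\lambda'}\ket=-\pi\,\pv\int_{-\infty}^{\infty}\frac{e^{\pi h}\,dh}{\sinh\pi h}\,
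\frac{\bra e_\lambda|(1+F_h)^{-1}|e_{\lambda'}\ket}{\overline{X_h(\lambda)}\,X_h(\lambda')} .
\end{equation}
The EE, measured from its value for constant mass and the same $g$, is
\begin{equation}\label{mainS}
\delta S=\int_0^\infty\frac{\pi\,dh}{2\sinh^2\pi h}\,\ln\frac{\tau_h\tau_{-h}}{\tau_0^2},\qquad\tau_h=\det(1+F_h).
\end{equation}

The deformation \eqref{twist} preserves $|r|$ and the energies $E_j$. \emph{The resolvent parameter thus acts on the background as an isospectral flow.} The short distance singularity of $G_V$ has been removed exactly. What remains is $F_h$, a trace class operator with a smooth, rapidly decaying kernel.

For the Dirac sea the solution is $X_h=e^{\pi h}\lambda^{ih}$ with $0\le\arg\lambda\le\pi$, and therefore
\begin{equation}\label{sea}
r_h=r\,|\lambda|^{-2ih},\qquad\gamma_j=(1-\nu_j)\,e^{2h\theta_j}+\nu_j\,e^{-2h(\pi-\theta_j)}.
\end{equation}
The reflection term can be checked on a weak modulation $\delta m(x)$ of wave number $2m\sinh\vartheta$. To first order in $F$, Eq.~\eqref{mainS} gives
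\begin{equation}\label{born}
\delta S=-\frac{\vartheta\coth\vartheta-1}{2\sinh^2\vartheta}\,\frac{\delta m(a)}{m}.
\end{equation}
At long wavelength this is $-\delta m/6m$, as required by the law $S=-\frac16\ln m+{\rm const}$ \cite{CC}.

We now turn to backgrounds with $r=0$. They include the kinks and polarons of the Gross-Neveu model, its twisted kinks, and all their multi-soliton combinations \cite{DHN,Shei,TN}. With $N$ bound states $F_h$ has rank $N$, so \eqref{mainH} requires only the inverse of an $N\times N$ matrix. Equation \eqref{cauchy} and Cauchy's determinant give
\begin{equation}\label{tauN}
\tau_h=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}\frac{c_j\gamma_j(h)}{\kappa_j}e^{-2\kappa_ja}
\prod_{\substack{i,j\in J\\ i<j}}\frac{\sin^2\frac12(\theta_i-\theta_j)}{\sin^2\frac12(\theta_i+\theta_j)} .
\end{equation}
In the Dirac sea, $\tau_h/\tau_0$ is therefore the average of $e^{-2\pi hQ}$ for a classical random variable $Q$. One draws a set $J$ of solitons with the weights of \eqref{tauN} at $h=0$. Each member adds $-\theta_j/\pi$ to $Q$ if it is empty and $1-\theta_j/\pi$ if it is filled. These are the fractional charges of \cite{JR,GW}, and \eqref{mainS} takes the form of the relation between entropy and counting statistics \cite{KL}. The Cauchy-Schwarz inequality gives $\tau_h\tau_{-h}\ge\tau_0^2$, so in the Dirac sea a reflectionless background never lowers the EE.

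For one soliton centered at $x_0$ we drop the index on $\theta$, $\kappa$, $\nu$, $\gamma$ and $\phi$, and set $c_1=\kappa e^{2\kappa x_0}$. Then
\begin{equation}
\Delta(x)=m\big[1-p(x)+p(x)e^{2i\theta}\big],\qquad p(x)=\frac1{1+e^{2\kappa(x-x_0)}},\qquad
\phi(x)=\frac{\sqrt\kappa}{2\cosh\kappa(x-x_0)}\binom{1}{e^{-i\theta}} .
\end{equation}
The number $p\equiv p(a)$ is the weight of the bound state in $V$. Writing $\hat e$ for $e_{\lambda_1}$ normalized in $V$, we have
\begin{equation}\label{one}
(1+F_h)^{-1}=1-p_h|\hat e\ket\bra\hat e|,\qquad p_h=\frac{p\gamma}{1-p+p\gamma},\qquad\frac{\tau_h}{\tau_0}=1-p+p\gamma .
\end{equation}

This case contains the result of \cite{KVW}. Take $\nu=1$ and $a=x_0$, and let $g$ be the characteristic function of a finite union of intervals. The map $e^{ix/R}=(\lambda-\bar\lambda_1)/(\lambda-\lambda_1)$ sends these intervals to arcs of some total length $l$ on a ring of radius $R$, and every finite union of arcs arises in this way. As shown in the supplementary material, our $H_V$ is then unitarily equivalent to the EH of those arcs in the periodic sector of the ring. Here $\gamma=e^{-hl/R}$ and $p=\frac12$, so $p_h=(1+e^{hl/R})^{-1}$ is the weight that appears in the zero-mode term of \cite{KVW}. Likewise $\tau_h\tau_{-h}/\tau_0^2=\cosh^2(hl/2R)$, and an integration by parts turns \eqref{mainS} into their entropy formula.

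For one soliton in the Dirac sea, the EH can be separated into its local and non-local parts:
\begin{equation}\label{pos}
H_V=\pi\{x-a,D\}+H_1+\pi\,\pv\int_{-\infty}^{\infty}\frac{e^{\pi h}\,dh}{\sinh\pi h}\,p_h\,|v_h\ket\bra v_h| .
\end{equation}
The first term is the Bisognano-Wichmann expression with the position dependent mass inserted. The second is a Hermitian kernel, given for $a<x<y$ by
\begin{equation}\label{H1}
H_1(x,y)=\pi\Big[2E_1\int_a^x\frac{db}{1-p(b)}-\frac{i\sigma_3}{1-p(x)}\Big]\phi(x)\phi(y)^\dagger .
\end{equation}
The wave functions $v_h(x)$ are given in Eq.~\eqref{vh}. The occupation of the bound state enters only through $p_h$.

For the Jackiw-Rebbi kink $\Delta=m\tanh m(x-x_0)$ in the Dirac sea, all the integrals are elementary. Put $z=2m(a-x_0)$, so that $p=1/(1+e^z)$, and define $\eta$ by $\cosh\eta=e^z$, with $\eta\in i(0,\frac\pi2)$ for $z<0$. We use the vectors $u_\vartheta=f_\lambda/\|e_\lambda\|$ at $\lambda=ie^\vartheta$, $\vartheta\in\mathbb R$, whose span is dense. With $\delta=\vartheta-\vartheta'$,
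\begin{equation}\label{JRH}
\bra u_\vartheta|H_V|u_{\vartheta'}\ket=-i\pi\frac{\tanh\frac\delta2}{\cosh\frac\delta2}
+\frac{i\pi}{\cosh\frac\vartheta2\cosh\frac{\vartheta'}2}\Big[p\tanh\frac\delta2+\frac{1-\chi(\delta)}{\sinh z\,\sinh\delta}\Big].
\end{equation}
Here $\chi=e^{iz\delta/\pi}$ for an empty zero mode, $\chi=e^{-iz\delta/\pi}$ for a filled one, and $\chi=\cos(\eta\delta/\pi)$ for their equal mixture. The vector $u_0$ is proportional to the zero mode restricted to $V$. In the two pure states its mean entanglement energy is $\pm2z/(e^z-1)$, whereas the local term of \eqref{pos} alone would give zero. The correction to the local form therefore grows linearly as the kink moves into $V$.

The corresponding entropies are
\begin{equation}\label{JRS}
\delta S_{\rm pure}=S_*(z),\qquad\delta S_{\rm mixed}=2S_*(\eta),\qquad
S_*(z)=\ln\Big(2\cosh\frac z2\Big)-\frac z2\coth z .
\end{equation}
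A cut through the center of the kink adds $\ln2-\frac12$ in a pure state and twice that in the mixed state. The mixed entropy tends to the degeneracy value $\ln2$ when the kink lies deep in $V$.

The change in the entanglement spectrum follows from the same determinant. By Krein's formula, the excess number of eigenvalues of $H_V$ above $\epsilon$ is $\frac1\pi\arg(\tau_h/\tau_0)$ at $2\pi h=-\epsilon+i\pi$. For the empty zero mode $\tau_h/\tau_0=1-p+pe^{\pi h}$, and the excess density of levels is
\begin{equation}
\delta\varrho(\epsilon)=\frac{1}{4\pi\cosh(z+\epsilon/2)},\qquad\int\delta\varrho\,d\epsilon=\frac12 .
\end{equation}
\emph{The kink adds exactly half a level to the entanglement spectrum}, and moving the kink translates this half level rigidly.

Finally, for real $\Delta$ and a particle-hole symmetric state, the Dirac field consists of two identical, independent Majorana fields. Each has half the kernel $H_V$ and half the entropy, with an unpaired mode counted as $\frac12\ln2$. A Majorana domain wall with the Jackiw-Rebbi profile thus has $\delta S=S_*(\eta)$, which interpolates between $0$ and $\ln\sqrt2$.

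In summary, we have expressed the half-line EH and EE in a general mass background through its scattering data. The formulas hold for any number of bound states, any occupations and any temperature. They reduce to finite matrices for solitons and to elementary functions for the Jackiw-Rebbi kink. For a reflecting profile they still involve the resolvent and the Fredholm determinant of the explicit operator $F_h$. The method uses the fact that $V$ has a single endpoint, and we do not treat finite intervals in a massive background.

\section{Supplementary Material}

\subsection{Input from scattering theory}

We use three standard facts about $D$. See \cite{ZS}, and \cite{FT}, Part I, Chap.~I, \S\S8--9 and Chap.~II, \S\S6--7.

(i) The Jost solutions have the triangular representation $f_\lambda(x)=e_\lambda(x)+\int_x^\infty K(x,y)e_\lambda(y)\,dy$. The kernel $K$ is independent of $\lambda$ and decays rapidly as $x+y\to\infty$. On $V$ we thus have $f_\lambda=We_\lambda$, where $W-1$ is a Hilbert-Schmidt Volterra operator. In particular $W$ has a bounded inverse.

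(ii) There are finitely many bound states, and they are simple. Together with the scattering states $t(\lambda)f_\lambda$ and $\lambda^{-1}f_{1/\lambda}+r(\lambda)f_\lambda$, where $|\lambda|>1$ and the measure is $m\,d\lambda/4\pi$, they form a complete orthonormal system. Here $|t|^2+|r|^2=1$ and $r(1/\lambda)=\overline{r(\lambda)}$.

(iii) The function $r$ is a Schwartz function that vanishes with all derivatives at $\lambda=0$. The transmission amplitude $t$ can vanish only at $\lambda=\pm1$, and there at most linearly.

For the Dirac sea $r_h$ is given by \eqref{sea}. A thermal $g$ differs from the Dirac sea by a Schwartz function, which multiplies $r_h$ by a further smooth phase. In both cases $r_h$ is a Schwartz function of $k$ on each band. The kernel of $F_h$, which depends only on $x+y$, is therefore smooth and decays rapidly on $V$.

\subsection{Factorization of the resolvent}

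For a square integrable spinor $\varphi$ on $V$, let $\tilde\varphi(\lambda)=\bra\varphi|e_\lambda\ket$. The free Plancherel formula is $\|\varphi\|^2=\frac m{4\pi}\int|\tilde\varphi|^2d\lambda$.

The vectors $e_\lambda$ with $\lambda=ie^\vartheta$ have dense span. Indeed, $\pm\vartheta$ give the same exponential $e^{-mx\cosh\vartheta}$ with independent spinors, and a Laplace transform that vanishes on an interval vanishes identically. By \eqref{cauchy}, the map $\varphi\mapsto e^{-ika}\tilde\varphi$ sends the $e_\lambda$ to multiples of the reproducing kernels of the Hardy space of the upper half plane. Hence it maps onto that space.

Since $X_h$ and $1/X_h$ are bounded and analytic, multiplication by $X_h$ is a bijection of the Hardy space. It defines a boundedly invertible operator $T_h$ on $V$ through
\begin{equation}\label{T}
\widetilde{T_h^\dagger\varphi}=X_h\tilde\varphi,\qquad\text{that is,}\qquad T_he_\lambda=X_h(\lambda)e_\lambda .
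\end{equation}

Now let $\psi$ be supported in $V$ and put $\varphi=W^\dagger\psi$, so that $\bra\psi|f_\lambda\ket=\tilde\varphi(\lambda)$. We expand $\psi$ in the system (ii). The terms proportional to $|t|^2$ and $|r|^2$ add up to $|\tilde\varphi(\lambda)|^2$. The substitution $\lambda\to1/\lambda$ moves the term $|\tilde\varphi(1/\lambda)|^2$ and one of the two cross terms to the range $|\lambda|<1$. With $w_j=\nu_j+(1-\nu_j)e^{2\pi h}$, the result is
\begin{equation}\label{form}
\bra\psi|\R_h^{-1}|\psi\ket=\frac m{4\pi}\int_{-\infty}^{\infty}d\lambda\,w_h(\lambda)\Big[|\tilde\varphi(\lambda)|^2
+\frac{r(\lambda)}{\lambda}\tilde\varphi(\lambda)\overline{\tilde\varphi(1/\lambda)}\Big]+\sum_jw_jc_j|\tilde\varphi(\lambda_j)|^2 .
\end{equation}

Substitute $\tilde\varphi=\tilde\zeta/X_h$, where $\zeta=T_h^\dagger\varphi$. By \eqref{RHP} the first term becomes $\|\zeta\|^2$, and the coefficients in the sum become $c_{j,h}$.

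If $r\ne0$, then $g$ depends only on the energy, so $w_h(1/\lambda)=w_h(\lambda)$. The function $\overline{X_h(1/\bar\lambda)}$ then solves the same RHP as $X_h$. Two solutions differ by a constant phase, and both of these are positive at $\lambda=i$, so they coincide. The coefficient of the reflection term becomes
\begin{equation}
\frac{w_h\,r}{X_h(\lambda)\overline{X_h(1/\lambda)}}=\frac{|X_h|^2\,r}{X_h^2}=r_h .
\end{equation}
The right side of \eqref{form} is thus $\bra\zeta|1+F_h|\zeta\ket$, which proves
\begin{equation}\label{fact}
1+(e^{2\pi h}-1)G_V=W\,T_h\,(1+F_h)\,T_h^\dagger W^\dagger .
\end{equation}

The left side is strictly positive, so $1+F_h$ is invertible for every real $h$. Inverting \eqref{fact} and using $T_h^{-1}W^{-1}f_\lambda=e_\lambda/X_h(\lambda)$ gives \eqref{mainR}. Setting $h=0$ in \eqref{fact}, or taking the mass constant, gives two identities needed below:
\begin{equation}\label{special}
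W(1+F)W^\dagger=1,\qquad1+(e^{2\pi h}-1)G^0_V=T_hT_h^\dagger ,
\end{equation}
where $G^0$ is the Green's function for constant mass.

\subsection{Convergence of the integral for the EH}

Since $|r_h(\lambda)|=|r(\lambda)|=|r(1/\lambda)|$, the Cauchy-Schwarz inequality gives
\begin{equation}
\bra\zeta|1+F_h|\zeta\ket\ge\frac m{4\pi}\int(1-|r|)\,|\tilde\zeta|^2d\lambda .
\end{equation}
By (iii), $\ln(1-|r|)$ is integrable. Hence \eqref{X}, with $1-|r|$ in place of $w_h$, defines a bounded analytic function $Y$ without zeros such that $|Y|^2=1-|r|$ on the real line. Evaluating $Y\tilde\zeta$ at $\lambda$, we get
\begin{equation}
|Y(\lambda)|^2\,|\bra\zeta|e_\lambda\ket|^2\le\|e_\lambda\|^2\,\bra\zeta|1+F_h|\zeta\ket .
\end{equation}
The choice $\zeta=(1+F_h)^{-1}e_\lambda$ yields $\bra e_\lambda|(1+F_h)^{-1}|e_\lambda\ket\le\|e_\lambda\|^2/|Y(\lambda)|^2$, uniformly in $h$.

Next, $\ln|X_h(\lambda)|^2$ is the Poisson average of $\ln w_h$. Because $g\not\equiv0$, $|X_h(\lambda)|^{-2}$ decays exponentially as $h\to\infty$. Because $g\not\equiv1$, $e^{2\pi h}|X_h(\lambda)|^{-2}$ decays exponentially as $h\to-\infty$. The integral \eqref{mainH} therefore converges at both ends for $\lambda=\lambda'$.

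On each tail, the integrand of \eqref{res} is an operator of fixed sign. By the spectral theorem and monotone convergence, $f_\lambda$ lies in the form domain of $H_V$. Equation \eqref{mainH} then follows for all $\lambda,\lambda'$ by dominated convergence.

\subsection{The entropy formula}

Let $s(x)=-x\ln x-(1-x)\ln(1-x)$. We use the representation
\begin{equation}\label{s}
s(x)=\int_0^\infty\frac{\pi\,dh}{2\sinh^2\pi h}\,\ln\big[1+4x(1-x)\sinh^2\pi h\big].
\end{equation}
Both sides vanish at $x=0$, and the substitution $u=\tanh\pi h$ shows that both have derivative $\ln[(1-x)/x]$. The argument of the logarithm is the product of $1+(e^{2\pi h}-1)x$ and $1+(e^{-2\pi h}-1)x$.

Let $\mathcal S$ be the ideal of operators whose singular values obey $\sum_j\sqrt{s_j}<\infty$. It contains all operators on $V$ with smooth, rapidly decaying kernels. Suppose that $Z,Z_0\ge0$ and $Z-Z_0\in\mathcal S$. In the identity
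\begin{equation}
\ln(1+uZ)-\ln(1+uZ_0)=\int_0^u\frac{du'}{u'}\big[(1+u'Z_0)^{-1}-(1+u'Z)^{-1}\big],
\end{equation}
the singular values of the bracket are at most $\min[1,u's_j(Z-Z_0)]$. The trace norm of the left side is thus at most $C\min(u,\sqrt u)$. With \eqref{s}, this gives the following criterion for $0\le A,A_0\le1$. If $A(1-A)-A_0(1-A_0)\in\mathcal S$, then $s(A)-s(A_0)$ is trace class, and its trace may be taken inside the $h$ integral.

By \eqref{special}, $U=W(1+F)^{1/2}$ is unitary, and $U-1$ is compact. Set $A=U^\dagger G_VU$. Equation \eqref{fact} becomes
\begin{equation}
1+(e^{2\pi h}-1)A=(1+F)^{-1/2}\,T_h(1+F_h)T_h^\dagger\,(1+F)^{-1/2}.
\end{equation}
Since $F$ and $F_h$ lie in $\mathcal S$, comparison with \eqref{special} shows that $A-G_V^0\in\mathcal S$ and that
\begin{equation}
\det\Big\{\big[1+(e^{2\pi h}-1)A\big]\big[1+(e^{2\pi h}-1)G_V^0\big]^{-1}\Big\}=\frac{\tau_h}{\tau_0}.
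\end{equation}
Hence $\Tr[s(A)-s(G^0_V)]$ equals \eqref{mainS}. We define $\delta S$, and the shift of the entanglement spectrum, through this unitarily equivalent copy $A$ of $G_V$.

For the Dirac sea and for thermal states, $\delta S$ is also the literal trace $\Tr[s(G_V)-s(G_V^0)]$, so the rotation $U$ hides no cutoff anomaly. To prove this, write
\begin{equation}
G_V(1-G_V)=BB^\dagger+P_V(G-G^2)P_V,\qquad B=P_VG(1-P_V).
\end{equation}
In the Dirac sea the last term has finite rank. At $T>0$, $G-G^2$ is a Schwartz function of $D$ up to finite rank. By the finite speed of propagation, its difference from the same function of $D_0$ has a smooth, rapidly decaying kernel on $V$.

It remains to treat $B$. Up to finite rank,
\begin{equation}
B-B_0=\int\frac{d\omega}{2\pi}\,P_V\big[(D-\mu-i\omega)^{-1}-(D_0-\mu-i\omega)^{-1}\big](1-P_V).
\end{equation}
For the Dirac sea, $\mu$ is any point of the gap that is not an eigenvalue. At $T>0$ the integral is replaced by a Matsubara sum. The integrand has rank at most two, since each resolvent kernel factorizes for $x>a>y$. It is analytic in $\omega$, with norm $O(\omega^{-2})$, in sectors around the real axis.

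On the range $2^n\le|\omega|\le2^{n+1}$, interpolate the integrand at $j$ Chebyshev points on each side. This approximates the contribution of that range by an operator of rank at most $4j$, with error $C2^{-n}e^{-cj}$. The same argument applies to bounded $\omega$. Summing over $n$ gives $B-B_0\in\mathcal S$.

By the criterion above, $s(G_V)-s(G^0_V)$ is trace class, and so is $Us(A)U^\dagger-s(A)$. The latter has vanishing diagonal in an eigenbasis of $U$, which exists because $U-1$ is compact and normal. Its trace is therefore zero, which proves the claim.

For the check \eqref{born}, we use the first order Marchenko relation $\Delta-m=2iF_{12}(x,x)$. By \eqref{F}, a component of $\delta m$ with wave number $2k$ contributes $m\,\delta m(a)/2k^2$ to $\Tr F$. In $\Tr(F_h+F_{-h}-2F)$ this contribution is multiplied by $-4\sin^2h\vartheta$, where $k=m\sinh\vartheta$. The remaining integral is $\int_0^\infty2\pi\,dh\,\sin^2(h\vartheta)/\sinh^2\pi h=\vartheta\coth\vartheta-1$.

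\subsection{One soliton and the chiral ring}

For one soliton $F_h=\frac{p\gamma}{1-p}|\hat e\ket\bra\hat e|$, which gives \eqref{one}. At $h=0$, Eq.~\eqref{mainR} reads
\begin{equation}\label{overlap}
\bra f_\lambda|f_{\lambda'}\ket=\bra e_\lambda|e_{\lambda'}\ket-p\,\bra e_\lambda|\hat e\ket\bra\hat e|e_{\lambda'}\ket .
\end{equation}

Let $\nu=1$ and let $g$ be the characteristic function of a set $\Omega$. Then $G$ projects onto the modes $\sqrt{m/4\pi}\,e^{-ika}f_\lambda$ with $\lambda\in\Omega$. By \eqref{cauchy} and \eqref{overlap}, the kernel of $GP_VG$ in these modes is
\begin{equation}
\frac{i}{2\pi(\lambda'-\lambda+i0)}-p\,\frac{\sin\theta}{\pi(\lambda-\lambda_1)(\lambda'-\bar\lambda_1)} .
\end{equation}
The first term projects onto functions analytic in the lower half plane. The second is $p$ times the projector onto $1/(\lambda-\lambda_1)$.

Now make the unitary change of variable $e^{ix/R}=(\lambda-\bar\lambda_1)/(\lambda-\lambda_1)$. The two projectors become the projector $n$ onto non-negative momenta on the ring and the projector $|0\ket\bra0|$ onto the constant mode. Thus $GP_VG$ is the restriction of $n-p|0\ket\bra0|$ to the image of $\Omega$. At $p=\frac12$ this is the restricted Green's function of the periodic sector in \cite{KVW}.

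A nonzero Hardy function cannot vanish on an interval, so $P_VGP_V$ and $GP_VG$ have no kernel on the ranges of $P_V$ and $G$. The polar decomposition of $GP_V$ therefore gives a unitary that intertwines them, and hence also the two EHs. Finally, the Poisson measure of $\Omega$ seen from $\lambda_1$ is $l/2\pi R$, so $|X_h(\lambda_1)|^2=e^{hl/R}$.

\subsection{The one-soliton EH in position space}

In the Dirac sea $e^{\pi h}/[\overline{X_h(\lambda)}X_h(\lambda')]=e^{ih\delta}$, where $e^\delta=-\bar\lambda/\lambda'$. We insert \eqref{one} into \eqref{mainH} and use $\pv\int dh\,e^{ih\delta}/\sinh\pi h=i\tanh\frac\delta2$. The identity term of \eqref{one} contributes
\begin{equation}\label{first}
i\pi\,\frac{\lambda'+\bar\lambda}{\lambda'-\bar\lambda}\,\bra e_\lambda|e_{\lambda'}\ket
=\pi(\bar E+E')\int_a^\infty db\,\bra e_\lambda|e_{\lambda'}\ket_b ,
\end{equation}
where the subscript denotes the overlap on $(b,\infty)$.

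Equation \eqref{overlap} at $\lambda'=\lambda_1$ gives $\bra f_\lambda|\phi\ket=\sqrt{p(1-p)}\,\bra e_\lambda|\hat e\ket$. Applying \eqref{overlap} to the region $(b,\infty)$, we find
\begin{equation}
\bra e_\lambda|e_{\lambda'}\ket_b=\bra f_\lambda|f_{\lambda'}\ket_b+\frac{\bra f_\lambda|\phi\ket_b\,\bra\phi|f_{\lambda'}\ket_b}{1-p(b)} .
\end{equation}
The $b$ integral in \eqref{first} is therefore the matrix element, between $f_\lambda$ and $f_{\lambda'}$, of the kernel
\begin{equation}
M(x,y)=(x-a)\,\delta(x-y)+\phi(x)\phi(y)^\dagger\int_a^{\min(x,y)}\frac{db}{1-p(b)} .
\end{equation}
Since $M$ vanishes at the endpoint $a$, integration by parts turns \eqref{first} into the matrix element of $\pi\{D,M\}$. With $D\phi=E_1\phi$, this gives the first two terms of \eqref{pos}.

The rank one term of \eqref{one} gives the last term of \eqref{pos}, with $v_h=(T_h^\dagger W^\dagger)^{-1}\hat e$. Its components are $\bra f_\lambda|v_h\ket=\bra e_\lambda|\hat e\ket/\overline{X_h(\lambda)}$. The expansion (ii) then yields
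\begin{equation}\label{vh}
v_h(x)=\frac{\sqrt\kappa}{2\pi i}\int_{-\infty}^{\infty}\frac{e^{-ika}f_\lambda(x)\,d\lambda}{(\lambda-\lambda_1)\,\overline{X_h(\lambda)}}
+\frac{e^{-\kappa(a-x_0)}}{X_h(\lambda_1)}\,\phi(x),
\end{equation}
where the one-soliton Jost solution is
\begin{equation}
f_\lambda(x)=e^{ikx}\Big[\binom1{1/\lambda}-\frac{2i\,p(x)\sin\theta}{\lambda-\bar\lambda_1}\binom{1}{\bar\lambda_1}\Big].
\end{equation}
Like \eqref{mainH}, Eq.~\eqref{pos} is an identity of matrix elements between Jost solutions.

\subsection{Integrals for the Jackiw-Rebbi kink}

Here $\lambda_1=i$, and $\gamma=e^{\pi h}$, $e^{-\pi h}$ and $\cosh\pi h$ for $\nu=0$, $1$ and $\frac12$. By \eqref{cauchy}, the normalized waves at $ie^\vartheta$ and $ie^{\vartheta'}$ have overlap $1/\cosh\frac\delta2$, and $\hat e$ is the wave with $\vartheta=0$. The identity term of \eqref{one} gives the first term of \eqref{JRH}. The rank one term gives $\pi I/(\cosh\frac\vartheta2\cosh\frac{\vartheta'}2)$, with
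\begin{equation}
I=\pv\int_{-\infty}^{\infty}\frac{e^{ih\delta}\,dh}{\sinh\pi h}\,\frac{\gamma(h)}{e^z+\gamma(h)} .
\end{equation}

The shift $h\to h+2i$ multiplies the integrand by $e^{-2\delta}$. Integrating around the strip $0<{\rm Im}\,h<2$, we obtain
\begin{equation}
I=\frac{i}{\sinh\delta}\Big[p\cosh\delta+\pi e^\delta\sum{\rm Res}\Big],
\end{equation}
where the sum runs over the poles inside the strip. The pole at $h=i$ contributes $1/(e^z-1)$ to the bracket. The other poles lie at $i+z/\pi$, at $i-z/\pi$, and at $i\pm\eta/\pi$ in the three cases, and they contribute $-\chi(\delta)/\sinh z$. Since $p+1/(e^z-1)=1/\sinh z$, Eq.~\eqref{JRH} follows. Its values at $z=0$ or $\delta=0$ follow by continuity. The mean energy of $u_0$ quoted in the text uses $\|u_0\|^2=1-p$.

For the entropy put $u=\pi h$. In a pure state,
\begin{equation}
\frac{\tau_h\tau_{-h}}{\tau_0^2}=\frac{\cosh u+\cosh z}{1+\cosh z}.
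\end{equation}
We integrate \eqref{mainS} by parts, using the primitive $1-\coth u$ of $1/\sinh^2u$, and set $v=e^{-u}$:
\begin{equation}
\delta S=\frac12\int_0^\infty\frac{e^{-u}\,du}{\cosh u+\cosh z}=\int_0^1\frac{v\,dv}{(v+e^z)(v+e^{-z})}=S_*(z).
\end{equation}
In the mixed state each factor $\tau_{\pm h}/\tau_0$ equals $(\cosh u+\cosh\eta)/(1+\cosh\eta)$. The same integral then gives $2S_*(\eta)$, which completes the derivation of \eqref{JRS}.

\end{document}
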